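\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\title[Half-integer flux and equilibrium]{Half-integer magnetic flux as the exact condition\\ for current-free equilibrium in planar geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The condition $q\Phi=n\,hc/2$ was recently obtained for a charge on a circle around a solenoid and proposed as a universal law. That calculation shows only that the levels of the circle are degenerate at these fluxes. We prove a version that needs no symmetry. In any bounded planar region surrounding the solenoid, with any bounded potential and at any positive temperature, the equilibrium current is a strictly positive multiple of $-q\sin(2\pi q\Phi/hc)$. It therefore vanishes if and only if $q\Phi=n\,hc/2$. The same holds for interacting Ginzburg--Landau and XY models on planar graphs, whose partition functions we show to be power series in $\cos^2(\pi q\Phi/hc)$ with nonnegative coefficients. The condition is Lorentz invariant, and it also decides whether the vacuum of a charged Klein--Gordon field carries a current.
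\end{abstract}
\maketitle

\section{Introduction}

Every free particle observed so far carries an integer multiple of one elementary charge, and Maxwell's theory gives no reason for this. Dirac's explanation \cite{Dirac} requires a magnetic monopole. A solenoid also ties charge to flux: Aharonov and Bohm \cite{AB} showed that a particle of charge $q$ outside it responds to the enclosed flux $\Phi$. Belardinelli \cite{Bel} recently considered such a particle on a circle and arrived at
\begin{equation}\label{quant}
q\Phi=n\,\frac{hc}{2},\qquad n\in\mathbb Z .
\end{equation}
He proposed that \eqref{quant} holds universally and discussed its Lorentz invariance. As we recall below, the Schr\"odinger equation does not impose \eqref{quant}. One can still ask whether some physical property singles out exactly these fluxes, whatever the geometry.

A candidate goes back to Byers and Yang \cite{BY}. The free energy is even and periodic in $\Phi$, so the equilibrium current vanishes whenever \eqref{quant} holds. The difficulty is the converse. The diamagnetic inequality \cite{Simon} compares a given flux only with zero flux. Comparisons between two nonzero fields fail in general \cite{Erdos} and are known under special hypotheses \cite{LRW}.

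For the ground state in a plane region with one hole, Helffer, M.~and T.~Hoffmann-Ostenhof and Owen \cite{HHOO} proved that the energy is largest at half a flux quantum $hc/q$. Helffer, T.~Hoffmann-Ostenhof and Nadirashvili \cite{HHN} proved that it increases strictly up to that value, provided that the region and the potential have a mirror symmetry. These results do not control positive temperatures, because excited levels move in both directions. On graphs, Lieb and Loss \cite{LL} determined optimal fluxes for fermions on rings. Kenyon's forest formula \cite{Ken} implies that the \emph{determinant} of a massive Laplacian on an annular graph is monotone in the flux, which does not by itself give the same for the partition function. For the XY model, Ginibre's method \cite{Gin,MMP} again compares with zero flux.

In this work we prove the converse at every positive temperature and without symmetry, for a quantum particle in the continuum (Theorem~\ref{one}) and for an interacting order parameter on a planar graph (Theorem~\ref{two}). To our knowledge both results are new. We then turn to Lorentz invariance and to a relativistic field.

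We use Gaussian units and polar coordinates $(r,\phi)$ about the solenoid, and we write
\[
\mathbf A=\frac{\Phi}{2\pi}\nabla\phi,\qquad \alpha=\frac{q\Phi}{hc},\qquad \xi=\cos 2\pi\alpha .
\]
Condition \eqref{quant} reads $2\alpha\in\mathbb Z$. A system at temperature $T$ with partition function $Z$ has free energy $\mathcal F=-k_BT\log Z$ and carries the current $I=-c\,\partial\mathcal F/\partial\Phi$ around the solenoid.

\section{Is half-integer flux singled out in every geometry?}

\subsection{From the circle to an arbitrary region}
On a circle, $e^{in\phi}$ is a single-valued eigenfunction for \emph{every} $\alpha$, with energy proportional to $(n-\alpha)^2$. In \cite{Bel}, both independent solutions at a given energy are required to be single-valued. This asks for a degenerate level, and on the circle such a level exists exactly when $2\alpha\in\mathbb Z$. Degeneracy is not a general criterion, however. A planar oscillator with a flux line at its center has the levels $\hbar\omega(2k+|n-\alpha|+1)$, $k\ge0$, and these contain coincidences for every $\alpha$. We therefore study the current.

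Let $\Omega\subset\mathbb R^2$ be bounded and open, with $\rho=\operatorname{dist}(0,\Omega)>0$, and suppose that $\Omega$ contains a simple closed polygon surrounding the origin. Further holes are allowed, and the boundary need not be regular. Let $V\in L^\infty(\Omega)$ be real. In units of $\hbar^2/2m$ the Hamiltonian is
\[
\mathcal H_\alpha=(-i\nabla-\alpha\nabla\phi)^2+V,
\]
with form domain $H^1_0(\Omega)$. By gauge invariance and complex conjugation its spectrum depends only on $\xi$, so we write
\[
Z(t;\xi)=\Tr e^{-t\mathcal H_\alpha},\qquad t=\frac{\hbar^2}{2mk_BT}.
\]

\begin{theorem}\label{one}
For every $t>0$, the function $Z(t;\cdot)$ is continuously differentiable and
\[
\partial_\xi Z(t;\xi)>0\qquad\text{for all }\xi\in[-1,1].
\]
Consequently the current
\[
I=-\frac{qk_BT}{\hbar}\,\frac{\partial_\xi Z}{Z}\,\sin 2\pi\alpha
\]
of a particle with $q\neq0$ vanishes if and only if \eqref{quant} holds.
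\end{theorem}

We first pass to a lattice, then find the sign of $\partial_\xi Z$ there, and finally bound it below uniformly in the lattice spacing. Adding a constant to $V$ only rescales $Z$, so in the proof we assume $V\geq1$. For real $\alpha$ we may assume $|\alpha|\le\frac12$.

\subsection{The lattice approximation}
For $0<a\le\rho$, let $\Omega_a$ consist of the points of $a\mathbb Z^2$ at distance more than $2a$ from the complement of $\Omega$. Functions on $\Omega_a$ are extended by zero, and $\|f\|^2=a^2\sum|f(v)|^2$. Define
\[
(Hf)(v)=a^{-2}\sum_{u\sim v}\bigl(f(v)-e^{i\alpha\phi_{uv}}f(u)\bigr)+V_a(v)f(v).
\]
The sum runs over the four neighbors of $v$, and $V_a(v)$ is the mean of $V$ over the cell centered at $v$. The number $\phi_{uv}$ is the increment of $\phi$ along the edge from $u$ to $v$, so $|\phi_{uv}|\le a/\rho$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$, and put $Z_a=\Tr e^{-tH}$.

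\begin{lemma}\label{conv}
There are constants $\sigma>0$ and $E_1\le E_2\le\cdots$, independent of $a$ and $\alpha$, such that $\lambda_j\ge\sigma j$ for all $j$, and $\lambda_j\le E_j$ once $a$ is small enough in terms of $j$. Moreover $Z_a\to Z$ as $a\to0$.
\end{lemma}

\begin{proof}
The inequality $|f(v)-e^{i\theta}f(u)|^2\ge\frac12|f(v)-f(u)|^2-\theta^2|f(u)|^2$ bounds $H$ below by half the lattice Dirichlet Laplacian, minus a constant. On a square containing $\Omega$, the explicit eigenvalues of that Laplacian are at least a constant times $j$. Together with $H\ge1$ this gives $\lambda_j\ge\sigma j$.

Restrict functions in $C_c^\infty(\Omega)$ to the lattice and apply the min-max principle. This gives the bounds $E_j$ and shows that $\limsup\lambda_j$ is at most the $j$th eigenvalue of $\mathcal H_\alpha$.

Conversely, the bilinear interpolants of the first $j$ normalized eigenvectors are bounded in $H^1_0(\Omega)$. Along a subsequence they converge in $L^2$ to an orthonormal family. Summation by parts against test functions shows that the covariant difference quotients converge weakly to the covariant derivatives of the limits. Also $V_a\to V$ boundedly almost everywhere. Lower semicontinuity and min-max give the reverse bound on $\liminf\lambda_j$. The traces converge because $e^{-t\lambda_j}\le e^{-t\sigma j}$.
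\end{proof}

Expand $e^{-tH}$ in the off-diagonal part of $H$ and sort the closed walks by their winding number. For all complex $\alpha$ we obtain
\begin{equation}\label{fourier}
Z_a=\sum_{n\in\mathbb Z}z^a_n(t)\,e^{2\pi in\alpha},\qquad z^a_n=z^a_{-n}\ge0 .
\end{equation}
For $\alpha=i\kappa$, the Hermitian part of $H$ has $\cosh\kappa\phi_{uv}$ in place of $e^{i\alpha\phi_{uv}}$. It is therefore at least $H|_{\alpha=0}-\gamma_a(\kappa)$, where
\[
\gamma_a(\kappa)=4a^{-2}\bigl(\cosh(\kappa a/\rho)-1\bigr).
\]
Every matrix satisfies $|\Tr e^B|\le\Tr e^{(B+B^*)/2}$, as one sees by applying Jensen's inequality in an orthonormal basis that makes $B$ triangular. Hence
\begin{equation}\label{expmom}
\sum_n z^a_n(t)\,e^{2\pi n\kappa}\le e^{t\gamma_a(\kappa)}Z_a(t;1).
\end{equation}
Now $\cos2\pi n\alpha$ is a Chebyshev polynomial in $\xi$. Its derivative is bounded by $n^2$ on $[-1,1]$ and equals $n^2$ at $\xi=1$. Taking $\kappa=1$ and $\gamma=3/\rho^2\geq\gamma_a(1)$, we find
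\begin{equation}\label{upper}
|\partial_\xi Z_a(t;\xi)|\le\partial_\xi Z_a(t;1)=\sum_n n^2z_n^a(t)\le e^{\gamma t}Z_a(t;1).
\end{equation}

By Lemma~\ref{conv} and bounded convergence, $z_n^a$ tends to the Fourier coefficient $z_n$ of $Z$. By \eqref{expmom} we may pass to the limit termwise in \eqref{fourier} and in its derivative. Thus $Z$ is $C^1$ in $\xi$, and $\partial_\xi Z_a\to\partial_\xi Z$. Letting $a\to0$ in \eqref{expmom} and choosing $\kappa=\pi n\rho^2/2t$ gives
\begin{equation}\label{gauss}
0\le z_n(t)\le Z(t;1)\,e^{-\pi^2\rho^2n^2/2t}.
\end{equation}
Finally, the Feynman--Kac--It\^o formula \cite{Simon} identifies $z_1(t)$ with the weight of the Brownian loops in $\Omega$ that wind once around the origin. A Brownian loop follows a given polygon closely with positive probability, so $z_1(t)>0$ for all $t>0$.

\subsection{The sign of the current}
Call a self-avoiding unoriented cycle $C$ in $\Omega_a$ \emph{essential} if it surrounds the origin. Let $H_C$ be $H$ with the rows and columns of the vertices of $C$ deleted, and put
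\[
P=\det(H+\mu),\qquad P_C=\det(H_C+\mu),\qquad w_C=a^{-2|C|}.
\]
Expand $P$ over permutations and decompose each permutation into cycles, as in \cite{LL}. Fixed points and transpositions do not depend on $\alpha$. A longer cycle is a Jordan curve, so its winding number is $0$ or $\pm1$. This is where planarity enters. The two orientations of $C$ together contribute $-2w_C\xi$ if $C$ is essential, and $-2w_C$ otherwise. Thus $P$ is a polynomial in $\mu$ and $\xi$, and
\begin{equation}\label{cycle}
Q:=-\partial_\xi P=2\sum_{C\text{ essential}}w_C\,P_C .
\end{equation}
The same identity holds for every subset of $\Omega_a$.

Let $\nu_1\le\dots\le\nu_{N-|C|}$ be the eigenvalues of $H_C$, and set $\nu_j=\infty$ for larger $j$. Interlacing gives $\nu_j\ge\lambda_j$, and
\begin{equation}\label{factor}
\frac{P_C}{P}=\prod_{j\le N-|C|}\Bigl(1+\frac{\nu_j-\lambda_j}{\mu+\lambda_j}\Bigr)\prod_{j>N-|C|}\frac1{\mu+\lambda_j}.
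\end{equation}
Each factor is the Laplace transform of a positive measure, and the second product is not empty. So $P_C/P$ is the Laplace transform of a function $p_C(t)\ge0$, and $Q/P$ is the Laplace transform of
\[
D(t)=2\sum_{C\text{ essential}}w_C\,p_C(t)\ge0 .
\]
Take a contour around all the points $-\lambda_j$. Then
\[
Z_a=\frac1{2\pi i}\oint e^{t\mu}\,\frac{\partial_\mu P}{P}\,d\mu,\qquad
\partial_\xi\frac{\partial_\mu P}{P}=-\partial_\mu\frac QP .
\]
An integration by parts gives
\begin{equation}\label{sign}
\partial_\xi Z_a(t;\xi)=t\,D(t)\ge0 .
\end{equation}

We need one more consequence of \eqref{factor}. Its logarithmic derivative in $\mu$ yields
\begin{equation}\label{renewal}
t\,p_C(t)=\int_0^tk_C(t-s)\,p_C(s)\,ds,\qquad
k_C(t)=\sum_{j=1}^N\bigl(e^{-t\lambda_j}-e^{-t\nu_j}\bigr).
\end{equation}

\subsection{The current survives the continuum limit}
Inequality \eqref{sign} would still allow the limiting current to have additional zeros. To exclude them, fix an open neighborhood $U$ of the given polygon with $\overline U\subset\Omega$, and define $U_a$ in the same way as $\Omega_a$. Let $D_U$ be the part of the sum $D$ that comes from the cycles in $U_a$. Then $0\le D_U\le D$. We bound both factors under the integral in \eqref{renewal} from below.

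\begin{lemma}\label{gap}
There are $E,\delta>0$ such that, for all small $a$, all $\xi$ and all essential $C\subset U_a$,
\[
k_C(s)\ge e^{-sE}(1-e^{-s\delta})\qquad(s>0).
\]
\end{lemma}

\begin{proof}
Let $R=H^{-1}$, let $R_C$ be $H_C^{-1}$ extended by zero, and put $S=R-R_C$. Since $R_CHR_C=R_C$, we have $SHS=S$. In particular $S\ge0$.

Choose $g\in C_c^\infty(\Omega)$ with $g=1$ on $U$, and put $f=Hg$. Since $g$ is smooth, $\|f\|$ is bounded uniformly in small $a$ and in $\alpha$. The function $\chi=Sf=g-R_Cf$ equals $1$ on $C$, and
\[
\langle f,Sf\rangle=\langle\chi,H\chi\rangle\ge\sum_{\text{edges }uv}\bigl(|\chi(u)|-|\chi(v)|\bigr)^2 .
\]
The cycle $C$ surrounds the disc of radius $\rho$, so it meets at least $\rho/a$ horizontal lattice lines. On each of them $|\chi|$ falls from $1$ to $0$ within $L/a$ steps, where $L=\operatorname{diam}\Omega+\rho$. By the Cauchy--Schwarz inequality each line contributes at least $a/L$. Hence $\langle f,Sf\rangle\ge\rho/L$, and $\|S\|\ge\eta$ for some $\eta>0$ independent of $a$, $\alpha$ and $C$. It follows that
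\[
\sum_j(\lambda_j^{-2}-\nu_j^{-2})=\Tr S^2+2\Tr(R_CS)\ge\eta^2 .
\]
Choose $j_0$ with $\sum_{j>j_0}(\sigma j)^{-2}\le\eta^2/2$. Then $\lambda_j^{-2}-\nu_j^{-2}\ge\eta^2/(2j_0)$ for some $j\le j_0$. Since $\lambda_j\ge1$, this forces $\nu_j-\lambda_j\ge\delta:=\eta^2/(4j_0)$. All terms of $k_C$ are nonnegative. Keeping only the $j$th proves the lemma with $E=E_{j_0}$.
\end{proof}

\begin{lemma}\label{early}
For each $t>0$ there is $\varepsilon>0$ such that $\int_0^{t/2}D_U(s)\,ds\ge\varepsilon$ for all small $a$ and all $\xi$.
\end{lemma}

\begin{proof}
Let $\mu>0$. A superscript $U$ marks the quantities formed with $U_a$ in place of $\Omega_a$. By Jacobi's identity, $P_C/P$ is the determinant of the $C\times C$ block of $(H+\mu)^{-1}$. The argument that gave $S\ge0$ also shows that $(H+\mu)^{-1}$ dominates $(H^U+\mu)^{-1}$ extended by zero. Hence $P_C/P\ge P^U_C/P^U$ for $C\subset U_a$, and
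\begin{equation}\label{domain}
\int_0^\infty e^{-\mu s}D_U(s)\,ds\ge\frac{Q^U(\xi)}{P^U(\xi)} .
\end{equation}

Applying \eqref{cycle} to $U_a\setminus C$ shows that each $P^U_C$ is nonincreasing in $\xi$. So is $Q^U$, therefore. Consequently $Q^U(\xi)\ge Q^U(1)$ and $P^U(\xi)\le P^U(1)+2Q^U(\xi)$. With $y=Q^U(1)/P^U(1)$ we get
\[
\frac{Q^U(\xi)}{P^U(\xi)}\ge\frac{y}{1+2y}\ge\frac13\min(1,y).
\]
By \eqref{sign} and \eqref{upper}, applied to $U$,
\[
y=\int_0^\infty e^{-\mu s}\sum_nn^2z_n^{a,U}(s)\,\frac{ds}{s}
\ge e^{-\mu t/4}\int_0^{t/4}z_1^{a,U}(s)\,\frac{ds}{s}.
\]
Since $z_1^{a,U}\to z_1^U>0$, Fatou's lemma bounds the last integral below by some $\beta\in(0,1]$ for all small $a$. So \eqref{domain} is at least $\frac\beta3e^{-\mu t/4}$, where $\beta$ does not depend on $\mu$, $a$ or $\xi$.

For $s\ge t/2$, equations \eqref{sign} and \eqref{upper} and Lemma~\ref{conv} give $D_U(s)\le Me^{\gamma s}$, with $M=\frac2t\sum_{j\geq1}e^{-\sigma jt/2}$. For $\mu\ge\gamma+1$ we conclude that
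\[
\int_0^{t/2}D_U(s)\,ds\ge\frac\beta3\,e^{-\mu t/4}-Me^{-(\mu-\gamma)t/2}.
\]
The right side is positive if $\mu$ is large enough.
\end{proof}

We now combine \eqref{sign}, \eqref{renewal} and the last two lemmas:
\[
\partial_\xi Z_a(t;\xi)\ge t\,D_U(t)
\ge e^{-tE}(1-e^{-t\delta/2})\int_0^{t/2}D_U(s)\,ds
\ge e^{-tE}(1-e^{-t\delta/2})\,\varepsilon .
\]
The last expression is positive and independent of $a$ and $\xi$. Letting $a\to0$ proves Theorem~\ref{one}. \qed

\subsection{An interacting order parameter}
Flux quantization is observed in superconductors, where the charged field interacts with itself. Let $G$ be a finite graph without loops, drawn in $\mathbb R^2\setminus\{0\}$ without crossings and containing a cycle that surrounds the origin. Define $\phi_{uv}$ as before. For couplings $J_{uv}>0$, consider the Ginzburg--Landau partition function
\[
Z_G=\int\exp\Bigl(\sum_{\text{edges }uv}J_{uv}\operatorname{Re}\bigl(\overline{\psi_v}\,e^{i\alpha\phi_{uv}}\psi_u\bigr)-W\Bigr)\prod_vd^2\psi_v .
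\]
Here $W$ is any continuous real function of the moduli $|\psi_v|$ that grows faster than quadratically. The temperature is absorbed in $J$ and $W$. We also allow the XY model, in which $|\psi_v|=1$.

\begin{theorem}\label{two}
There are coefficients $b_n\ge0$, with $b_1>0$, such that
\[
Z_G=\sum_{n\ge0}b_n\cos^{2n}\pi\alpha .
\]
In particular, for $q\ne0$ the current has the sign of $-q\sin2\pi\alpha$ and vanishes if and only if \eqref{quant} holds.
\end{theorem}

The proof combines a half-angle expansion, in the spirit of \cite{Gin,MMP}, with a sum over orientations. Such sums underlie the loop representations of the XY model (see \cite{EL}), but those loops may cross themselves and wind many times. We need self-avoiding ones. We obtain them from the Cartier--Foata normal form \cite{CF}, which is also behind Wilson's cycle popping \cite{Wilson}, and we include the argument.

Let $\mathcal M$ be a finite multigraph without loops in which every degree $d_v$ is even. We call its edges \emph{strands}, and two parallel strands count as a cycle. An orientation is \emph{balanced} if $d_v/2$ strands leave each vertex $v$. A \emph{layering} is a partition of the strands into self-avoiding cycles, arranged in nonempty layers $L_1,L_2,\dots$. The cycles within a layer must be vertex-disjoint, and each cycle of $L_{k+1}$ must meet a cycle of $L_k$.

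\begin{lemma}\label{layer}
Give each cycle of a layering one of its two directions, and order the outgoing strands at each vertex by layer. This is a bijection from directed layerings to balanced orientations with a linear order of the outgoing strands at every vertex.
\end{lemma}

\begin{proof}
Given an ordered balanced orientation, select the first outgoing strand at each vertex that has one. By balance, every selected strand ends at a vertex with a selected strand. So the selected strands contain at least one directed cycle, and all such cycles are vertex-disjoint. Let $L_1$ be the set of these cycles. Delete them, which preserves balance, and repeat. A cycle of $L_{k+1}$ that met no cycle of $L_k$ would already have been selected at step $k$. We thus obtain a directed layering, and it induces the given orders.

Conversely, start from a directed layering and its induced orders. All cycles of $L_1$ are selected. Let $C$ be any selected cycle. Choose a strand of $C$ whose layer index $k$ is smallest, and let $C'\in L_k$ contain it. Its endpoint lies on $C'$, so the strand selected there has index at most $k$. That strand lies on $C$, so its index equals $k$, and it belongs to $C'$. Continuing in this way gives $C=C'$. If $k>1$, then $C'$ meets a cycle of $L_{k-1}$, and at a common vertex the strand of $C'$ is not the first. Hence $k=1$, and the procedure recovers $L_1$. Induction recovers the other layers.
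\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Write $\psi_v=|\psi_v|e^{i\theta_v}$ and fix the moduli. An edge has the weight $e^{K\cos\vartheta_{uv}}$, where $K=J_{uv}|\psi_u||\psi_v|$ and $\vartheta_{uv}=\theta_u-\theta_v+\alpha\phi_{uv}$. We expand
\[
e^{K\cos\vartheta}=e^{-K}\sum_{k\ge0}\frac{(K/2)^k}{k!}\bigl(e^{i\vartheta/2}+e^{-i\vartheta/2}\bigr)^{2k}.
\]
Choosing $k=k_e$ on each edge $e$ defines a multigraph $\mathcal M$ with $2k_e$ strands along $e$. Its coefficient is nonnegative and independent of $\alpha$. Multiplying out the powers orients the strands, with a factor $e^{i\vartheta_{uv}/2}$ for a strand from $u$ to $v$. The exponent of $e^{i\theta_v}$ is half the difference between out-degree and in-degree, which is an integer. Integration over the angles therefore keeps exactly the balanced orientations.

Each balanced orientation has the same number $\prod_v(d_v/2)!$ of orderings. By Lemma~\ref{layer},
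\[
\sum_{\text{balanced}}\ \prod_{u\to v}e^{i\alpha\phi_{uv}/2}
=\frac1{\prod_v(d_v/2)!}\sum_{\text{layerings}}\ \prod_{C}2\cos\bigl(\pi\alpha\,\mathrm{wind}(C)\bigr),
\]
because the directions of the cycles can be chosen independently. By planarity $\mathrm{wind}(C)\in\{0,\pm1\}$, so each factor is $2$ or $2\cos\pi\alpha$.

In any orientation the net number of strands along each edge is even. The total winding number is thus twice that of an integer flow, so it is even. Hence the number of factors $2\cos\pi\alpha$ is even. All terms are now nonnegative, and we may sum over $\mathcal M$ and integrate over the moduli termwise. This gives the series. A surrounding cycle with $k_e=1$ on its edges, split into two copies of itself, gives $b_1>0$.

For $\alpha\notin\mathbb Z$ we may differentiate inside the disc of convergence:
\[
\partial_\alpha Z_G=-\pi\sin2\pi\alpha\sum_{n\ge1}nb_n\cos^{2n-2}\pi\alpha .
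\]
The sum is at least $b_1$. At integer $\alpha$ the derivative vanishes because $Z_G$ is smooth, even and periodic.
\end{proof}

\subsection{What is quantized?}
In both theorems the free energy has its minima at integer $\alpha$, its maxima at half-odd $\alpha$, and no other stationary points. Theorem~\ref{one} extends to any fixed number of noninteracting bosons, since their partition function is a polynomial with positive coefficients in $Z(t;\xi),Z(2t;\xi),\dots$.

We also obtain a conditional form of charge quantization. Place several species with charges $q_1,q_2,\dots$ around one solenoid with $\Phi\ne0$, each with its own region and potential. Every species is current-free in equilibrium if and only if every $q_k$ is an integer multiple of $hc/2\Phi$.

Planarity cannot be dropped. In a thin three-dimensional tube that winds twice around the solenoid, $e^{i\phi/2}$ is single-valued. The partition function is then even with period $\frac12$ in $\alpha$, and the current also vanishes at $\alpha=\frac14$.

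\section{The quantization condition as a Lorentz invariant statement}

In \cite{Bel}, the formal proof of invariance concerns the total flux of a decaying field through an infinite plane, which is zero in every frame. The flux in \eqref{quant} is nonzero in general, and we recall the standard argument for it.

Let the field two-form $F=dA$ vanish outside the world tube of a straight solenoid. Choose a direction along the axis. Together with the future direction and the orientation of spacetime, it fixes a positive sense of circulation. Put $\Phi=\oint_\ell A$, where $\ell$ is a loop that links the tube once in that sense. Any two such loops are homotopic in the field-free region. By Stokes' theorem they give the same value, even if they lie in simultaneity hyperplanes of different observers.

An orthochronous Poincar\'e transformation $\Lambda$ produces a potential $A'$ with $\Lambda^*A'=A$, so $\oint_{\Lambda\ell}A'=\Phi$. The loop $\Lambda\ell$ circulates positively about the transformed axis exactly when $\Lambda$ preserves orientation. Hence
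\[
\Phi'=(\det\Lambda)\,\Phi,\qquad \xi'=\xi .
\]
The flux is a pseudoscalar, and both $\xi$ and condition \eqref{quant} are invariant.

The characterization of \eqref{quant} by the current also extends to relativistic matter. Set $\hbar=c=k_B=1$. Consider a complex Klein--Gordon field of mass $m\ge0$ and charge $q\neq0$ in $\Omega\times\mathbb R$, with Dirichlet walls and a scalar potential $V\ge0$. In the rest frame of the apparatus, the flux-dependent free energy per unit length is defined by the usual proper-time formula
\begin{equation}\label{KG}
\mathcal F(\xi)-\mathcal F(1)=\int_0^\infty\Theta(t)\,e^{-m^2t}\,\bigl[Z(t;1)-Z(t;\xi)\bigr]\,\frac{dt}{t}.
\end{equation}
Here $\Theta(t)=(4\pi t)^{-1/2}\,T\sum_{k\in\mathbb Z}e^{-(2\pi kT)^2t}$ for $T>0$, and $\Theta(t)=(4\pi t)^{-1}$ in the vacuum.

\begin{corollary}
For every $T\ge0$ the integral \eqref{KG} converges, and $\partial_\xi\mathcal F<0$ on $[-1,1]$. The induced current, including that of the vacuum, vanishes if and only if \eqref{quant} holds.
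\end{corollary}

\begin{proof}
By Theorem~\ref{one} and \eqref{gauss},
\[
0<\partial_\xi Z(t;\xi)\le Z(t;1)\sum_nn^2e^{-\pi^2\rho^2n^2/2t}.
\]
As $t\to0$ the right side vanishes faster than any power, because $Z(t;1)=O(1/t)$. As $t\to\infty$ it decays exponentially, because the lowest Dirichlet eigenvalue is positive. So \eqref{KG} converges and may be differentiated under the integral sign. Since $\Theta>0$, the derivative is strictly negative.
\end{proof}

On a finite lattice this last sign can also be read off from \cite{Ken}, since only determinants enter. Theorem~\ref{one} gives it, with strict inequality, in the continuum.

\section{Conclusion}

The Schr\"odinger equation does not force $q\Phi=n\,hc/2$. We have shown that this relation is exactly the condition for current-free equilibrium in a planar region around a solenoid, whatever the shape, the potential and the temperature. It remains the exact condition for an interacting order parameter on any planar graph surrounding the solenoid, and for a charged Klein--Gordon field. It takes the same form in every inertial frame.

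Charge quantization follows if one nonzero flux is current-free for every species. Our results do not say why Nature should supply such a flux. We also leave open whether the one-particle partition function has an expansion with nonnegative coefficients like that of Theorem~\ref{two}.

\end{document}
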